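\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amssymb,amsfonts,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bu}{\mathbf{u}}

\begin{document}

\begin{frontmatter}

\title{Vojta's Conjecture and the Skolem Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Skolem Problem is the question of whether an integer linear
recurrence sequence (LRS) takes the value zero. It is not known to be
decidable at any order above four. When repeated characteristic roots
are allowed, the existing conditional solution rests on a variant of
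Cram\'er's conjecture that was formulated for the purpose.

We show that Vojta's conjecture implies that the Skolem Problem is
decidable in polynomial time at every fixed order, with no restriction
on the roots. We use only the case of rational points over $\Q$ and
the empty divisor, and we do not assume that any constant or
exceptional set in the conjecture is computable. The underlying result
is that all zeros, apart from some that can be read off from the
closed form of the LRS, are at most logarithmic in the magnitude of
its data. We also show that a uniform many-term $abc$ conjecture makes
the unrestricted Skolem Problem NP-complete. Conversely, our bound on
zeros implies the weak $abc$ conjecture already at order three.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $\bu=\langle u_n\rangle_{n=0}^\infty$ be a linear recurrence
sequence (LRS) of order at most $d$, specified by integers
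$u_0,\ldots,u_{d-1}$ and $a_1,\ldots,a_d$ through the relation
\begin{equation}
\label{eq:rec}
u_{n+d}=a_1u_{n+d-1}+\cdots+a_du_n \, .
\end{equation}
By the Skolem-Mahler-Lech theorem, the set $\{n:u_n=0\}$ of its zeros
is ultimately periodic. If $\bu$ is non-zero and \emph{non-degenerate},
meaning that no two distinct characteristic roots of its minimal
recurrence have a root of unity as their ratio, then this set is
finite; see~\cite{EPSW}. No known proof bounds the last zero in
general. The \emph{Skolem Problem}, which asks whether there is a zero
at all, is the termination problem for linear loops that run until a
linear equation holds.

Baker's theory solves the problem up to order
$4$~\cite{MST,Ver,Bacik4}, where it is known to lie in
coRP~\cite{BOW}. For unbounded order it is NP-hard~\cite{BP}. From
order $5$ onwards decidability is open. Partial results include bounds
for one-parameter families~\cite{AMZ,OS} and, under conditions on the
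roots, bounds that hold with a controlled number of
exceptions~\cite{Shi}.

There are two main conditional approaches. The first assumes the
exponential local-global principle and the $p$-adic Schanuel
conjecture, and treats LRS without repeated characteristic
roots~\cite{LLNOPW,BLNOPW}; see~\cite{BacikTRZ} for recent
developments. The second, due to Luca, Ouaknine, and
Worrell~\cite{LOW25,LOW26}, treats all LRS\@. Let $H$ denote the
magnitude of the data in~\eqref{eq:rec}. These authors show that the
zeros of a non-degenerate LRS lie below $\exp\exp(10H\log H)$ once $H$
is large. Their hypothesis is that Cram\'er's conjecture on prime gaps
survives the deletion of a set of primes that is itself defined in
terms of LRS\@. One would like to know whether a standard conjecture
suffices, and how large the zeros really are.

We answer both questions at every fixed order. Our hypothesis is
Vojta's Main Conjecture of 1987~\cite{Vojta87}, in the special case of
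rational points over $\Q$ and the empty divisor. We prove from it that
every zero $n$ of a non-degenerate LRS of order $d$ either is a common
root of the polynomial coefficients in the closed form of the LRS, or
satisfies
\begin{equation}
\label{eq:intro}
n\le C_d\log H
\end{equation}
(Thm.~\ref{thm:main}). The sequences $\langle 2^n-2^m\rangle_{n=0}^\infty$
show that $\log H$ is the right order of growth. It follows that
\emph{at every fixed order the Skolem Problem is decidable in
polynomial time} (Cor.~\ref{cor:P}). It is enough, in fact, to fix the
number of distinct characteristic roots.

It is well understood that an effective Subspace Theorem would settle
the Skolem Problem. We assume nothing effective. We place all LRS with
a given number of roots in finitely many algebraic families, in such a
way that a zero becomes a rational point on the total space. Each
family needs only finitely many instances of the conjecture, and so
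only finitely many unknown constants arise. The obstacle is the
exceptional set in the conjecture, over which we have no control. We
overcome it by proving that \emph{every} subvariety of every fibre is
of general type, which permits an induction on the dimension.

Several ingredients are borrowed. Vojta~\cite{Vojta00} deduced the
$abc$ conjecture from his conjecture for rational points by splitting
off high powers, and Ih~\cite{Ih} used Vojta's conjectures to bound
heights uniformly in families of curves. The use of Wronskians on
Fermat varieties is classical~\cite{Green,Dem}, and the passage from
jet differentials to general type is due to Campana and
P\u{a}un~\cite{CP}. Inequalities of $abc$ type were applied to zeros of
LRS of order $3$ by Scoones~\cite{Sco}.

Vojta's conjecture says nothing about the growth of $C_d$, so it gives
one algorithm for each order, whereas~\cite{LOW26} gives a single
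algorithm. In Sec.~\ref{sec:abc} we treat all orders at once, under the
number-field analogue of a theorem of Brownawell-Masser and Voloch.
There the conclusion is that the Skolem Problem is NP-complete. We also
show unconditionally that the precise form of~\eqref{eq:intro} implies
the weak $abc$ conjecture. Unconditional decidability is not
established here, and remains open.

\section{Background}

We refer to~\cite{BG} for heights and to~\cite{Laz} for algebraic
geometry. Write $h$ for the absolute logarithmic Weil height, and put
$h(t):=h(1:t_1:\cdots:t_a)$ for $t\in\Q^a$. Conjugate numbers have
equal height, and
\[
h(\beta\gamma)\le h(\beta)+h(\gamma),\quad
h(\beta+\gamma)\le h(\beta)+h(\gamma)+\log 2,\quad
h(\beta^m)=|m|\,h(\beta) \, .
\]
The \emph{house} of an algebraic number is the largest modulus of a
conjugate. A quotient of two algebraic integers of house at most $B$
has height at most $\log B$. A root of a non-zero polynomial whose
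coefficients are algebraic integers of house at most $B$ has height at
most $\log(2B)$. By Dobrowolski's theorem~\cite{Dob}, there is an
absolute constant $\delta>0$ such that $h(\beta)\ge\delta e^{-2}$
whenever $\beta\neq0$ has degree at most $e$ and is not a root of
unity.

An equation $x_1+\cdots+x_k=0$ with $k\ge2$ is a \emph{minimal
vanishing sum} if no non-empty proper subsum is zero. In particular its
terms are non-zero.

Varieties are geometrically irreducible. A divisor $L$ on a projective
variety is \emph{big} if, for an ample divisor $A$, some $NL-A$ with
$N\ge1$ is linearly equivalent to an effective divisor. By Kodaira's
lemma the choice of $A$ is immaterial. The pull-back of an ample
divisor under a morphism that is birational onto its image is big. A
variety is of \emph{general type} if the canonical divisor $K_X$ of
some (equivalently, every) smooth projective model $X$ is big. We shall
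use the following criterion; see~\cite[Thm.~7.11]{CP} and
also~\cite{Sch}.

\begin{theorem}[Campana-P\u{a}un]
\label{thm:CP}
Let $X$ be a smooth complex projective variety. If there are a big line
bundle $L$, an integer $m\ge1$, and a non-zero morphism
$L\to(\Omega^1_X)^{\otimes m}$, then $K_X$ is big.
\end{theorem}

We also need the Green-Griffiths bundle $E_{p,w}$ of jet differentials
on a smooth complex variety $X$~\cite{GG,Dem}. In local coordinates, a
section is a polynomial in the derivatives $f'(0),\ldots,f^{(p)}(0)$ of
a germ $f:(\C,0)\to X$, with coefficients holomorphic in $f(0)$. It is
required to be homogeneous of weight $w$, where $f^{(j)}$ has weight
$j$. The bundle $E_{p,w}$ has a filtration with graded pieces
\begin{equation}
\label{eq:graded}
\mathrm{Sym}^{l_1}\Omega^1_X\otimes\cdots\otimes\mathrm{Sym}^{l_p}\Omega^1_X,
\qquad l_1+2l_2+\cdots+pl_p=w \, .
\end{equation}
When $w\ge1$, each piece embeds in a positive tensor power of
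$\Omega^1_X$.

\section{Apparent Zeros and Accidental Zeros}
\label{sec:zeros}

Let $\bu$ satisfy~\eqref{eq:rec}. Essentially as in~\cite{LOW26}, its
\emph{height} is
\[
H:=\max\{2,d,|a_1|,\ldots,|a_d|,|u_0|,\ldots,|u_{d-1}|\} \, .
\]
Inputs are written in binary, so polynomial time means polynomial in
$d$ and $\log H$. If $a_d=0$, then discarding $u_0$ shortens the
recurrence without increasing the height. We therefore assume
throughout that $a_d\neq0$.

Let $\Lambda$ be the set of distinct roots of
$T^d-a_1T^{d-1}-\cdots-a_d$. Put $s:=\#\Lambda$,
$g(T):=\prod_{\alpha\in\Lambda}(T-\alpha)\in\mathbb{Z}[T]$, and
$\K:=\Q(\Lambda)$. Each $\alpha\in\Lambda$ is a non-zero algebraic
integer of house at most $1+H\le H^2$. There are unique polynomials
$P_\alpha\in\K[z]$ with
\begin{equation}
\label{eq:closed}
u_n=\sum_{\alpha\in\Lambda}P_\alpha(n)\alpha^n\qquad(n\ge0) \, ,
\end{equation}
and $\deg P_\alpha$ is less than the multiplicity of $\alpha$.
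Uniqueness gives $\sigma(P_\alpha)=P_{\sigma(\alpha)}$ for
$\sigma\in\mathrm{Gal}(\K/\Q)$.

Write $\alpha\sim\beta$ if $\beta/\alpha$ is a root of unity. This ratio
has degree at most $s^2$. Since $\varphi(m)\ge\sqrt{m/2}$, its order is
then at most $2s^4$, and so divides $M:=(2s^4)!$. For an integer
$\rho\ge0$ define
\[
R_{\alpha,\rho}(z):=\sum_{\beta\sim\alpha}(\beta/\alpha)^\rho P_\beta(z) \, ,
\]
which depends on $\rho$ only modulo $M$. The class of $\alpha$
contributes $R_{\alpha,n}(n)\alpha^n$ to~\eqref{eq:closed}.

\begin{definition}
A zero $n$ of $\bu$ is \emph{apparent} if $R_{\alpha,n}(n)=0$ for all
$\alpha\in\Lambda$. Otherwise it is \emph{accidental}.
\end{definition}

If $\bu$ is non-degenerate, each class contains at most one $\beta$
with $P_\beta\neq0$. The apparent zeros are then the common roots in
$\mathbb{N}$ of the $P_\beta$.

An accidental zero can exist only if there are at least two classes. In
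that case we set
\begin{equation}
\label{eq:mu}
\mu(\bu):=\min_{\alpha\not\sim\beta}h(\alpha/\beta)\ge\delta s^{-4} \, .
\end{equation}

\begin{proposition}
\label{prop:heights}
\leavevmode
\begin{enumerate}
\item If $R_{\alpha,\rho}\neq0$, its integer roots have modulus at most
$2H^{3d^2}$.
\item If $n$ is an accidental zero, there is a minimal vanishing sum
\[
c_1\alpha_1^n+\cdots+c_k\alpha_k^n=0,\qquad 2\le k\le s \, ,
\]
in which $\alpha_1,\ldots,\alpha_k\in\Lambda$ are pairwise
inequivalent, $c_i\in\K$, and $h(c_i)\le3d^2\log H+d\log(n+1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The equations~\eqref{eq:closed} for $0\le n<d$ form a non-singular
$d\times d$ linear system for the coefficients of the $P_\alpha$. Let
$\Delta$ be its determinant. As $d\le H$, the entries and right-hand
sides are algebraic integers of house at most $H^{3d-2}$. Each
determinant in Cramer's rule thus has house at most
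$d!\,H^{(3d-2)d}\le H^{3d^2-d}$. It follows that $\Delta$ and the
coefficients of $\Delta R_{\alpha,\rho}$ are algebraic integers of house
at most $H^{3d^2}$. This proves the first assertion. It also shows that
$\Delta R_{\alpha,n}(n)$ has house at most $H^{3d^2}(n+1)^d$, so that
\[
h(R_{\alpha,n}(n))\le3d^2\log H+d\log(n+1) \, .
\]

Now let $n$ be accidental, and let $\alpha$ run over representatives of
the classes. The numbers $R_{\alpha,n}(n)\alpha^n$ sum to zero and are
not all zero. Among the non-zero ones, a smallest non-empty
subcollection with sum zero is as required.
\end{proof}

Apparent zeros can be found efficiently, even when the order is part of
the input.

\begin{proposition}
\label{prop:apparent}
Given $\bu$, and $\rho$ in binary, one can compute in polynomial time a
polynomial $R_\rho\in\Q[z]$, possibly zero, whose integer roots are
exactly the common integer roots of the $R_{\alpha,\rho}$ for
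$\alpha\in\Lambda$. Thus $n\in\mathbb{N}$ with $n\equiv\rho\pmod M$ is
an apparent zero if and only if $R_\rho(n)=0$.
\end{proposition}

\begin{proof}
By Lagrange interpolation and Galois equivariance, there is
$P=\sum_{j<d,\,l<s}p_{jl}z^jT^l\in\Q[z,T]$ with
$P_\alpha(z)=P(z,\alpha)$ for all $\alpha\in\Lambda$. Its coefficients
satisfy
\[
u_n=\sum_{j,l}p_{jl}\,n^j\sum_{\alpha\in\Lambda}\alpha^{n+l}
\qquad(0\le n<sd) \, .
\]
This integer linear system has a unique solution, because an LRS of
order at most $sd$ whose first $sd$ terms vanish is zero. The power
sums are given by Newton's identities, so $P$ is computable in
polynomial time.

For each irreducible factor of $g$, take a root $\alpha$ and work in
$\Q(\alpha)$. For $m\le2s^4$ let
$G_m(Z):=\gcd(\Phi_m(Z),g(\alpha Z))$, where $\Phi_m$ is the $m$-th
cyclotomic polynomial. The roots of $G_m$ are simple, and are the
primitive $m$-th roots of unity $\zeta$ with $\zeta\alpha\in\Lambda$.
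Hence
\[
R_{\alpha,\rho}(z)=\sum_{m\le2s^4}\ \sum_{G_m(\zeta)=0}
\zeta^{\rho\bmod m}P(z,\zeta\alpha) \, .
\]
Each coefficient of the inner sum is a trace from
$\Q(\alpha)[Z]/(G_m)$ to $\Q(\alpha)$. The factorisations, greatest
common divisors, and traces are all computable in polynomial
time~\cite{Len}.

Expand $R_{\alpha,\rho}$ in the power basis of $\Q(\alpha)$, with
coordinates in $\Q[z]$. Let $R_\rho$ be the greatest common divisor of
all these coordinates, over all the chosen $\alpha$. The remaining
roots impose no new condition on an integer, since
$\sigma(R_{\alpha,\rho})=R_{\sigma(\alpha),\rho}$.
\end{proof}

\section{Subvarieties of Fermat Varieties}
\label{sec:fermat}

This section is unconditional, and all varieties in it are complex. Fix
$k\ge2$ and put $q:=k^2$. Let $F$ be the locally closed set of points
$(y_1,\ldots,y_k)\in\C^k$ such that $y_1=1$ and
\[
y_1^q+\cdots+y_k^q=0
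\]
is a minimal vanishing sum. We show that the subvarieties of all powers
of $F$ are of general type. The first step is the classical Wronskian
computation.

\begin{lemma}
\label{lem:wronskian}
Let $L$ be a line bundle on a smooth projective variety $X$, and let
$2\le r\le k-1$. Let $\sigma_0,\ldots,\sigma_r$ be sections of $L$
without a common zero. Suppose that $\sigma_0^q,\ldots,\sigma_r^q$ are
linearly dependent, but that any $r$ of them are independent. Then
there is a non-zero morphism
$L^{\otimes(q-r^2+1)}\to(\Omega_X^1)^{\otimes m}$ for some $m\ge1$.
\end{lemma}

\begin{proof}
In a local trivialisation of $L$, and for a germ $f:(\C,0)\to X$, let
$W_j(f)$ be the Wronskian at $0$ of the $r$ functions
$(\sigma_i\circ f)^q$ with $i\neq j$. Multiplying $r$ functions by a
common factor multiplies their Wronskian by the $r$-th power of that
factor. So $W_j$ is a global section of $E\otimes L^{\otimes qr}$, where
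$E:=E_{r-1,\,r(r-1)/2}$. The linear relation among the $\sigma_i^q$ has
no zero coefficient, so each $W_j$ is a non-zero constant multiple of
$W_0$.

We claim that $W_0\neq0$. Choose $r$ points of $X$ at which the matrix
of values of $\sigma_1^q,\ldots,\sigma_r^q$ is non-singular, and an
irreducible curve through them. The sections are linearly independent
on this curve, and hence on a germ $f$ parametrising it near a smooth
point. Their Wronskian along $f$ is then not identically zero, which
proves the claim.

Each derivative of $(\sigma_i\circ f)^q$ of order at most $r-1$ is
$(\sigma_i\circ f)^{q-r+1}$ times a jet differential. Thus $W_j$ is
divisible by $\prod_{i\neq j}\sigma_i^{q-r+1}$, and
\[
\omega:=W_0\big/(\sigma_0\cdots\sigma_r)^{q-r+1}
\]
is holomorphic wherever $\sigma_j\neq0$. These open sets cover $X$.
Since
\[
qr-(r+1)(q-r+1)=-(q-r^2+1) \, ,
\]
$\omega$ is a non-zero morphism $L^{\otimes(q-r^2+1)}\to E$. Take the
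smallest step of the filtration of $E$ that contains its image, and
project to the corresponding piece~\eqref{eq:graded}. The result is
non-zero, and that piece embeds in some $(\Omega^1_X)^{\otimes m}$ with
$m\ge1$.
\end{proof}

On a subvariety of $F$ the $y_i^q$ may satisfy further linear
relations. We deal with these by chaining minimal relations together,
as Brownawell and Masser do on curves~\cite{BM}.

\begin{theorem}
\label{thm:general-type}
For every $D\ge1$, every closed subvariety $Z$ of $F^D$ of positive
dimension is of general type.
\end{theorem}

\begin{proof}
Let $y_{\nu,i}\in\C(Z)^\times$, for $\nu\le D$ and $i\le k$, be the
coordinate functions. Call $I\subseteq\{1,\ldots,k\}$ a
\emph{$\nu$-circuit} if the family $(y_{\nu,i}^q)_{i\in I}$ is linearly
dependent over $\C$ and every proper subfamily is independent. A circuit
has at least two elements. If it is a pair $\{i,j\}$, then
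$y_{\nu,i}/y_{\nu,j}$ is constant.

Fix $\nu$, and join two indices if they lie in a common $\nu$-circuit.
We claim that the resulting graph is connected. Suppose that it had a
component $J\neq\{1,\ldots,k\}$. Every linear relation among the
$y_{\nu,i}^q$ is a sum of relations supported on circuits, by induction
on the size of its support. Each circuit lies inside $J$ or is disjoint
from it. The relation $\sum_iy_{\nu,i}^q=0$ would therefore give
$\sum_{i\in J}y_{\nu,i}^q=0$, contrary to the definition of $F$.

Since $y_{\nu,1}=1$, each $y_{\nu,i}$ is consequently a product of
ratios $y_{\nu,a}/y_{\nu,b}$ with $a,b$ in a common $\nu$-circuit. Hence
$\C(Z)$ is generated by the ratios that come from circuits with at
least three elements. As $\dim Z>0$, such circuits exist.

Choose a smooth projective model $X$ of $Z$ on which, for each $\nu$
and each $\nu$-circuit $I$ with $\#I\ge3$, the map
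$(y_{\nu,i})_{i\in I}$ is a morphism to $\PP^{\#I-1}$. Let $L_{\nu,I}$
be the pull-back of $\mathcal{O}(1)$. Lemma~\ref{lem:wronskian} gives a
non-zero morphism from a positive power of $L_{\nu,I}$ to a positive
tensor power of $\Omega^1_X$. The tensor product of all these morphisms
is a non-zero morphism $L\to(\Omega^1_X)^{\otimes m}$. Here $L$ is the
pull-back of an ample bundle under $X\to\prod_{\nu,I}\PP^{\#I-1}$. By
the previous paragraph this map is birational onto its image, so $L$ is
big. Theorem~\ref{thm:CP} completes the proof.
\end{proof}

\section{The Vojta Argument}
\label{sec:vojta}

The following is~\cite[Conj.~3.4.3]{Vojta87} for the ground field $\Q$
and the empty divisor. We write $h_L$ for a Weil height attached to a
divisor $L$.

\begin{conjecture}[Vojta]
\label{conj:vojta}
Let $X$ be a smooth projective variety over $\Q$, let $A$ be an ample
divisor on $X$, and let $\varepsilon>0$. There are a proper closed
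subset $Z\subset X$ and a constant $c$ such that
\[
h_{K_X}(x)\le\varepsilon h_A(x)+c\qquad\text{for all }x\in X(\Q)\setminus Z \, .
\]
\end{conjecture}

We first show that the exceptional set disappears for families of the
kind provided by Thm.~\ref{thm:general-type}.

\begin{proposition}
\label{prop:family}
Assume Conjecture~\ref{conj:vojta}. Let
$W\subseteq\mathbb{A}^a\times\mathbb{A}^b$ be a locally closed set
defined over $\Q$. Suppose that, for every $t\in\C^a$, every closed
subvariety of positive dimension of the fibre $W_t$ is of general type.
Then there is a constant $C$ such that
\[
h(y)\le C(1+h(t))\qquad\text{for all }(t,y)\in W(\Q) \, .
\]
\end{proposition}

\begin{proof}
We use induction on $\dim W$, the case of a finite set being clear. The
hypothesis passes to closed subsets. Each geometric component of the
closure of $W(\Q)$ in $W$ has a dense set of rational points, and so is
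defined over $\Q$. We may therefore suppose that $W$ is a variety.

Let $X$ be a desingularisation over $\Q$ of the closure of $W$ in
$\PP^a\times\PP^b$. Let $\pi:X\to\PP^a$ be the first projection, let $A$
be ample on $X$, and let $U\subseteq X$ be a dense open set that maps
isomorphically onto an open subset of $W$.

Let $X_\eta$ be the generic fibre of $X\to\pi(X)$. It is smooth, and
$K_X$ restricts to its canonical class. An embedding of the function
field $\Q(\pi(X))$ in $\C$ defines a point $t\in\C^a$ whose fibre $X_t$
is the base change of $X_\eta$ to $\C$. The set $U$ is dense in this
fibre. Each component of $X_t$ is thus a point, or a smooth projective
model of a closed subvariety of $W_t$ of positive dimension, which is
of general type. In either case $NK_X-A$ has a non-zero section on
$X_t$ for some $N\ge1$. By flat base change it has one on $X_\eta$.

The coherent sheaf $\pi_*\mathcal{O}_X(NK_X-A)$ on $\PP^a$ is therefore
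non-zero. By Serre's theorem, its twist by $\mathcal{O}(m)$ has a
non-zero section for some $m\ge1$. In other words,
$NK_X-A+m\pi^*\mathcal{O}(1)$ is linearly equivalent to an effective
divisor. For $x=(t,y)\in U(\Q)$ outside this divisor we obtain
\[
h_A(x)\le Nh_{K_X}(x)+mh(t)+O(1) \, .
\]
Conjecture~\ref{conj:vojta} with $\varepsilon=1/(2N)$ now gives
$h_A(x)\le2mh(t)+O(1)$ outside a proper closed subset. Since $A$ is
ample, $h(y)\le C'h_A(x)+O(1)$ for some $C'>0$. The required bound thus
holds for all points of $W(\Q)$ except a set that is not Zariski dense.
The closure of that set in $W$ is defined over $\Q$ and has smaller
dimension, so the induction hypothesis applies to it.
\end{proof}

The characteristic roots of an LRS lie in a number field that varies
with the input. To remain within the scope of
Conjecture~\ref{conj:vojta}, we make a defining polynomial of the field
one of the parameters of the family.

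\begin{proposition}
\label{prop:fermat}
Assume Conjecture~\ref{conj:vojta}. Let $k\ge2$, $q=k^2$, and $D\ge1$.
There is a constant $C=C(k,D)$ such that, whenever $\theta$ is an
algebraic number of degree $D$ and $c_1y_1^q+\cdots+c_ky_k^q=0$ is a
minimal vanishing sum with all $c_i,y_i\in\Q(\theta)$,
\[
h(y_2/y_1)\le C\big(1+h(\theta)+h(c_1)+\cdots+h(c_k)\big) \, .
\]
\end{proposition}

\begin{proof}
Dividing by $c_1y_1^q$, we may assume that $c_1=y_1=1$.

Let $t$ list the coefficients of a monic polynomial $G(T)$ of degree
$D$ and of polynomials $B_2,\ldots,B_k$ of degree less than $D$. Let $y$
list the coefficients of polynomials $Y_2,\ldots,Y_k$ of degree less
than $D$. Put $B_1=Y_1=1$. Define $W$ to be the set of $(t,y)$ for
which:
\begin{itemize}
\item $G$ has no repeated root;
\item $G$ divides $\sum_{i=1}^kB_iY_i^q$;
\item $G$ is coprime to $\sum_{i\in I}B_iY_i^q$ for every non-empty
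proper subset $I$ of $\{1,\ldots,k\}$.
\end{itemize}
These conditions say that a remainder vanishes and that certain
resultants do not. So $W$ is locally closed, is defined over $\Q$, and
depends only on $k$ and $D$.

Let $t$ be a complex point with $W_t\neq\emptyset$, and let
$\theta_1,\ldots,\theta_D$ be the roots of $G$. Taking $I$ to be a
singleton shows that $B_i(\theta_\nu)\neq0$. After a choice of $q$-th
roots, the map
\[
y\longmapsto\big(B_i(\theta_\nu)^{1/q}\,Y_i(\theta_\nu)\big)_{\nu\le D,\ 2\le i\le k}
\]
is a linear isomorphism, and it identifies $W_t$ with $F^D$. By
Thm.~\ref{thm:general-type}, Prop.~\ref{prop:family} applies to $W$.

Now let $G$ be the minimal polynomial of $\theta$, and write
$c_i=B_i(\theta)$ and $y_i=Y_i(\theta)$ with $B_i,Y_i\in\Q[T]$ of degree
less than $D$. As $G$ is irreducible, this gives a point
$(t,y)\in W(\Q)$. The coefficients of $G$ are symmetric functions of the
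conjugates of $\theta$. Those of $B_i$ are obtained from the conjugates
of $\theta$ and $c_i$ by solving a Vandermonde system of size $D$. With
implied constants depending only on $k$ and $D$, we therefore have
\[
h(t)\ll1+h(\theta)+\sum_ih(c_i)
\qquad\text{and}\qquad
h(y_2)\ll1+h(\theta)+h(y) \, .
\]
Combining these with $h(y)\ll1+h(t)$ finishes the proof.
\end{proof}

We come to the main result.

\begin{theorem}
\label{thm:main}
Assume Conjecture~\ref{conj:vojta}. For every $s$ there is a constant
$C(s)$ with the following property. If $\bu$ satisfies~\eqref{eq:rec},
has height $H$, and has $s$ distinct characteristic roots, then every
accidental zero $n$ of $\bu$ satisfies
\begin{equation}
\label{eq:main}
n\max\{1,\mu(\bu)\}\le C(s)\,d^2\log H \, .
\end{equation}
\end{theorem}

\begin{proof}
Implied constants in this proof depend only on $s$. The field $\K$ is
Galois of degree $D\le s!$. A sum
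$\theta=\sum_{\alpha\in\Lambda}b_\alpha\alpha$ with integer $b_\alpha$
generates $\K$ provided that
$\prod_{\sigma\neq1}(\sigma(\theta)-\theta)\neq0$. This product is a
non-zero polynomial of degree $D-1$ in the $b_\alpha$, so we can choose
a generator with $0\le b_\alpha<D$. Then $h(\theta)\ll\log H$.

Take the minimal vanishing sum given by Prop.~\ref{prop:heights}. Put
$q=k^2$, and write $n=qm+r$ with $0\le r<q$. The sum becomes
\[
\sum_{i=1}^k(c_i\alpha_i^r)(\alpha_i^m)^q=0 \, .
\]
Only finitely many pairs $(k,D)$ occur for a given $s$, and
$h(\alpha_i)\le2\log H$. Proposition~\ref{prop:fermat} thus yields
$m\,h(\alpha_2/\alpha_1)\ll d^2\log H+d\log(n+1)$. Since $n<q(m+1)$ and
$\alpha_1\not\sim\alpha_2$, it follows that
\begin{equation}
\label{eq:almost}
n\,\mu(\bu)\le n\,h(\alpha_2/\alpha_1)\ll d^2\log H+d\log(n+1) \, .
\end{equation}
By~\eqref{eq:mu} and the inequality $\log(n+1)\le\sqrt n$, we get
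$n\ll d^2\log H+d\sqrt n$, and hence $n\ll d^2\log H$. As $d\le H$, this
gives $\log(n+1)\ll\log H$. Substituting in~\eqref{eq:almost} shows that
$n\,\mu(\bu)\ll d^2\log H$ as well.
\end{proof}

\begin{corollary}
\label{cor:P}
Assume Conjecture~\ref{conj:vojta}. For every $s$ there is a
polynomial-time algorithm that computes the set of zeros of any LRS
with at most $s$ distinct characteristic roots. In particular, the
Skolem Problem is decidable in polynomial time at every fixed order.
\end{corollary}

\begin{proof}
Compute $u_n$ for all $n$ up to the bound of Thm.~\ref{thm:main}. There
are polynomially many such terms, and $|u_n|\le H(dH)^n$, so this takes
polynomial time. It finds all accidental zeros.

The modulus $M$ is bounded in terms of $s$. For each $\rho<M$, compute
$R_\rho$ by Prop.~\ref{prop:apparent}. If $R_\rho=0$, the whole
progression $\rho+M\mathbb{N}$ consists of zeros. Otherwise factor
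$R_\rho$ and list its roots in that progression. This finds all apparent
zeros.
\end{proof}

Together with Prop.~\ref{prop:heights}, Thm.~\ref{thm:main} bounds every
zero of a non-zero non-degenerate LRS by
$\max\{2H^{3d^2},C(s)d^2\log H\}$. Under Conjecture~\ref{conj:vojta},
therefore, only finitely many such LRS of each order have a large zero
in the sense of~\cite{LOW26}.

\section{Unbounded Order and the $abc$ Conjecture}
\label{sec:abc}

To treat all orders together we need a hypothesis that is uniform in
the number of terms. Function fields indicate what to expect. Consider
a minimal vanishing sum of $k$ rational functions on a complex curve of
genus $\gamma$, with all zeros and poles in a finite set $S$. Brownawell
and Masser~\cite{BM} and Voloch~\cite{Vol} proved that its height is
$O(k^2(\#S+\gamma))$. We transcribe this to number fields, allowing any
fixed power of $k$.

\begin{conjecture}
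\label{conj:abc}
There is an absolute constant $A$ with the following property. Let
$x_1+\cdots+x_k=0$ be a minimal vanishing sum in a number field $\K$,
and let $S$ be the set of prime ideals at which some $x_i$ has non-zero
valuation. Then
\[
h(x_2/x_1)\le k^A\left(1+\frac{\log|\mathrm{disc}\,\K|
+\sum_{\mathfrak p\in S}\log N\mathfrak p}{[\K:\Q]}\right) .
\]
\end{conjecture}

For $k=3$ this is a weak form of the uniform $abc$
conjecture~\cite{GS}. For fixed $k$ and $\K=\Q$ it is a weak form of the
$n$-conjecture of Browkin and Brzezi\'nski~\cite{BB}. The polynomial
dependence on $k$ goes beyond both, and we put it forward on the
strength of the function-field theorem.

\begin{theorem}
\label{thm:NP}
Assume Conjecture~\ref{conj:abc}. There is an absolute constant $C$ such
that every accidental zero of every LRS satisfies $n\le d^C\log H$.
Consequently the Skolem Problem is NP-complete, and its restriction to
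non-degenerate LRS is decidable in polynomial time.
\end{theorem}

\begin{proof}
Build $\K$ by adjoining the elements of $\Lambda$ one at a time. The
different of the step that adjoins $\alpha$ divides $g'(\alpha)$. So the
different of $\K$ divides the rational integer
$\prod_{\alpha}g'(\alpha)=\pm\mathrm{disc}\,g$, and
\[
\frac{\log|\mathrm{disc}\,\K|}{[\K:\Q]}\le\log|\mathrm{disc}\,g|
\le d^2\log(2+2H) \, .
\]

Let $n$ be an accidental zero, so that $d\ge2$, and let
$x_i=c_i\alpha_i^n$ be as in Prop.~\ref{prop:heights}. For
$\beta\in\K^\times$, the sum of $\log N\mathfrak p$ over the primes at
which $\beta$ has non-zero valuation is at most $2[\K:\Q]h(\beta)$. Hence
\[
\frac{1}{[\K:\Q]}\sum_{\mathfrak p\in S}\log N\mathfrak p
\le2\sum_{i=1}^k\big(h(c_i)+h(\alpha_i)\big) \, .
\]
Conjecture~\ref{conj:abc} now gives
\[
n\,\mu(\bu)\le h(x_2/x_1)+h(c_1)+h(c_2)\le d^{O(1)}\big(\log H+\log(n+1)\big) \, .
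\]
Using~\eqref{eq:mu} and $\log(n+1)\le\sqrt n$, we obtain
$n\le d^{O(1)}\log H$.

All accidental zeros can thus be found in polynomial time. To certify
an apparent zero, guess a residue $\rho<M$, which has $O(d^4\log(2d))$
bits. Then use Prop.~\ref{prop:apparent} to check that $R_\rho$ has a
root in $\rho+M\mathbb{N}$. So the Skolem Problem is in NP, and it is
NP-hard by~\cite{BP}. For a non-degenerate LRS no guess is needed, as
the apparent zeros are the roots of $R_0$ in $\mathbb{N}$.
\end{proof}

Under Conjecture~\ref{conj:abc}, all zeros of a non-zero non-degenerate
LRS are thus at most $H^{O(d^2)}\le\exp(O(H^2\log H))$. A singly
exponential bound of this kind is suggested as plausible
in~\cite{LOW26}.

Our last result is unconditional. It shows that any proof
of~\eqref{eq:main}, even at order $3$, would also prove the weak $abc$
conjecture.

\begin{theorem}
\label{thm:converse}
Suppose that there is a constant $C>0$ such that
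$n\,\mu(\bu)\le C\log H$ for every accidental zero $n$ of every LRS
$\bu$ of order $3$. Then there is a constant $\kappa$ such that
$c\le\mathrm{rad}(abc)^\kappa$ for all coprime positive integers with
$a+b=c$.
\end{theorem}

\begin{proof}
Fix an integer $n\ge6C$. Assume that $a\le b$, and put
$R:=\mathrm{rad}(abc)\ge2$. Write $a=a'\alpha^n$, $b=b'\beta^n$, and
$c=c'\gamma^n$ with positive integers $\alpha,\beta,\gamma$ and with
$a',b',c'$ free of $n$-th powers. Then $a',b',c'\le R^n$.

We may suppose that $c>2R^n$. Since $b\ge c/2$, both $\beta^n$ and
$\gamma^n$ are at least $c/(2R^n)>1$. The pairwise coprime integers
$\alpha,\beta,\gamma$ are therefore distinct, and $n$ is an accidental
zero of
\[
u_j:=a'\alpha^j+b'\beta^j-c'\gamma^j \, .
\]
This LRS has $H\le3R^nc^{3/n}$ and $\mu(\bu)\ge\log\min\{\beta,\gamma\}$.
Hence
\[
\log c-\log(2R^n)\le n\,\mu(\bu)\le C\log(3R^n)+\tfrac12\log c \, ,
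\]
and so $\log c\le2(C+1)\log(3R^n)=O(\log R)$.
\end{proof}

\section{Concluding Remarks}

The algorithm of Cor.~\ref{cor:P} is simple: it evaluates
$O(d^2\log H)$ terms and factors a bounded number of polynomials.
Because it returns the whole set of zeros, it also finds the common
zeros of several LRS\@. Under Conjecture~\ref{conj:vojta} it therefore
solves the Subspace Orbit Problem over $\Q$~\cite{BV} in polynomial time
in each fixed dimension, for targets of any dimension.

Two limitations should be kept in mind. First, as in~\cite{LOW26}, the
conjectures are needed for the correctness of the algorithms, and we
prove that the algorithms exist without determining the constants they
contain. Second, Conjecture~\ref{conj:vojta} gives no computable bound
on $C(s)$ as a function of $s$. By Thm.~\ref{thm:main} and
Prop.~\ref{prop:apparent}, any such bound, however weak, would yield a
single algorithm for all LRS.

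\end{document}
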